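# Functoriality and classification of isolated maps in Morse-Conley-Floer theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rot and Vandervorst proved that Morse-Conley-Floer homology is functorial for proper equivariant maps and invariant under isolated homotopies. We remove the equivariance and prove a converse. Every isolated map between arbitrary flows induces a homotopy class of maps of Conley indices. This class is functorial when a long stretch of the intermediate flow is inserted in each composition. For locally defined maps it is a complete invariant, and every class occurs. For smooth flows the resulting category is equivalent to the homotopy category of finite pointed CW complexes. Every globally defined smooth isolated map can be deformed to an equivariant one after one contracting direction is added to the target, and this direction is needed. Finally we identify the universal homotopy invariant functor of equivariant maps that ignores such a direction.

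*AMS Subject Class:* 37B30, 55P10, 58E05

## 1. Introduction

This paper determines how far the functoriality of Morse-Conley-Floer homology extends. The homology $HI_*(S,\phi)$ of an isolated invariant set of a smooth flow was defined in [10]. The main result of [11], Theorems 1.7 and 7.1 there, makes it a functor for flow maps and maps isolated homotopic to them. For the Conley index, functoriality under flow maps is due to McCord [6]. For general isolated maps, [11] obtains homomorphisms only between gradient flows, and shows that they need not compose.

In Sections 2 through 4 we prove functoriality for all isolated maps, on the level of homotopy. Section 5 classifies these maps, and Section 6 makes the comparison with Morse homology. Sections 7 and 8 treat globally defined maps and their deformation to flow maps. Section 9 proves a universal property. We now describe the results.

### 1.1. Isolated maps

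A *datum* $\mathcal X=(X,\phi,N)$ consists of a locally compact metrizable space, a continuous flow, and a compact set $N$ whose maximal invariant set $S$ lies in $\operatorname{Int}N$. It is *smooth* if $X$ is a manifold and $\phi$ is smooth. We write $\mathcal O_+(p)$ and $\mathcal O_-(p)$ for the forward and backward orbits of $p$. The homotopy Conley index is $I=I(\mathcal X)$, and $[I^\alpha,I^\beta]$ is the set of pointed homotopy classes.

**Definition 1.1.** An *isolated map* $\mathcal X^\alpha\to\mathcal X^\beta$ is a continuous map $h:U\to X^\beta$, with $U\subset X^\alpha$ open, such that the *connecting set*
$$S_h=\{p\in U\mid \mathcal O_-(p)\subset N^\alpha,\ \mathcal O_+(h(p))\subset N^\beta\}$$
is compact, and for $p\in S_h$ these half-orbits lie in $\operatorname{Int}N^\alpha$ and $\operatorname{Int}N^\beta$. The map is *global* if $U=X^\alpha$.

The global maps are those of [11, Definition 5.1]. A *flow map* is a proper equivariant map with $N^\alpha=h^{-1}(N^\beta)$. It is a global isolated map with $S_h=S^\alpha$.

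A continuous family of flows $\phi_\lambda$, $\lambda\in[0,1]$, is *isolated* if $N$ is isolating for each $\lambda$. It defines a datum on $X\times[0,1]$ and a continuation equivalence $\Phi$ between the indices at the two ends. An *isolated homotopy* over two such families is an isolated map of the form $(p,\lambda)\mapsto(h_\lambda(p),\lambda)$. If no families are mentioned, the flows do not depend on $\lambda$. The resulting set of isolated homotopy classes is $[\mathcal X^\alpha,\mathcal X^\beta]$.

A *deformation* is a finite sequence of steps of two kinds:

- isolated homotopies over isolated families of flows;
- changes of isolating neighborhoods that preserve $S^\alpha$, $S^\beta$, $S_h$ and the isolation of $h$.

### 1.2. Functoriality

There are two obstacles to composing isolated maps. Let $\mathcal R^n$ be the flow $e^tx$ on $\mathbb R^n$, with the unit disc as isolating neighborhood.

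**Example 1.2.** (a) On $\mathcal R^1$ the maps $h(x)=2x$ and $k(x)=2x-x^3$ are isolated homotopic to the flow map $\mathrm{id}$, by linear homotopies. Their composite $4x-8x^3$ is isolated homotopic to the flow map $-\mathrm{id}$. Hence $(k\circ h)_*=-k_*h_*\neq0$ on $HI_1$. In particular, [11, Theorem 1.7] cannot be read with ordinary composition for all of its morphisms. The statement for flow maps, [11, Theorem 7.1], is unaffected.

(b) Give $S^n$ the north-south flow. Let $\mathcal X^\alpha$ have $N^\alpha=S^n$, and let $\mathcal X^\beta$ have a small disc about the repelling pole as $N^\beta$. The identity $\mathcal X^\alpha\to\mathcal X^\beta$ and the vertical projection $\mathcal X^\beta\to\mathcal R^n$ induce isomorphisms on $HI_n=\mathbb Z$. Every global map $\mathcal X^\alpha\to\mathcal R^n$ is isolated homotopic to a nonzero constant, so it induces zero. Thus no composition law on global isolated maps makes these homomorphisms functorial.

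Example (b) is the reason for admitting locally defined maps. To deal with (a) we use the maps $k\circ\phi_T\circ h$, which occur in [11, Section 4] as a tool, and restrict their domains. Fix open neighborhoods $U_h,U_k$ of $S_h,S_k$ whose closures lie in the domains of $h,k$. Define
$$k\#_Th=k\circ\phi^\beta_T\circ h\quad\text{on}\quad\{p\in U_h\mid \phi^\beta_{[0,T]}(h(p))\subset\operatorname{Int}N^\beta,\ \phi^\beta_T(h(p))\in U_k\}.$$

**Theorem 1.3.** *Every isolated map $h$ determines a class $I(h)\in[I^\alpha,I^\beta]$, with the following properties.*

(i) *$I(\mathrm{id})=\mathrm{id}$. For all large $T$ the map $k\#_Th$ is isolated and $I(k\#_Th)=I(k)I(h)$. If $h$ or $k$ is a flow map and $k\circ h$ is isolated, then also $I(k\circ h)=I(k)I(h)$.*

(ii) *If a deformation joins $h_0$ to $h_1$, then $I(h_1)\Phi^\alpha=\Phi^\beta I(h_0)$.*

(iii) *For smooth data, $I(h)$ induces a homomorphism $h_*:HI_*(S^\alpha,\phi^\alpha)\to HI_*(S^\beta,\phi^\beta)$. For smooth flow maps this is the homomorphism of [11]. For transverse maps between Morse-Smale gradient flows it is given by counting intersections of unstable and stable manifolds.*

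The construction extends the flow-defined maps between index pairs of a single invariant set [4, 13]; see [7] for a treatment of these by partial maps. Manolescu [5] uses a related construction to map spheres into Conley indices.

### 1.3. Classification of isolated maps

**Theorem 1.4.**

(i) *For all data, $I:[\mathcal X^\alpha,\mathcal X^\beta]\to[I^\alpha,I^\beta]$ is a bijection.*

(ii) *Let $h_0,h_1$ be isolated maps at the two ends of given isolated families of flows. After shrinking their domains, they are joined by an isolated homotopy over these families if and only if $I(h_1)\Phi^\alpha=\Phi^\beta I(h_0)$.*

(iii) *Data and isolated homotopy classes form a category, with composition $\#_T$ for large $T$. On smooth data, $I$ is an equivalence with the homotopy category of finite pointed CW complexes. There all maps and homotopies may be taken smooth.*

In particular, the homomorphisms of $HI_*$ that come from isolated maps are exactly those induced by pointed maps of indices. For the data $\mathcal R^m,\mathcal R^n$, part (i) is the known classification of local maps up to otopy [2, 3]. The theorem classifies maps. It does not say that flows with equivalent indices are related by continuation.

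### 1.4. Global maps and flow maps

A global map carries more information than $I(h)$. Let $E=X\cup_LB$ be obtained by gluing a copy of an isolating block $B$ to $X$ along its exit set $L$. Then $E$ retracts onto $X$, and $E/X=I$. This is the index over a base of Mrozek, Reineck and Srzednicki [8], with base $X$.

Let $[E^\alpha,E^\beta]$ be the set of homotopy classes of maps that send $X^\alpha$ into $X^\beta$ and commute with the retractions. The homotopies have the same two properties. A global isolated map determines a class $E(h)$ in this set, which refines $I(h)$. If $X^\beta=\mathbb R^n$, then $[E^\alpha,E^\beta]=[I^\alpha,I^\beta]$.

The *stabilization* $\widehat{\mathcal X}$ is $X\times\mathbb R$ with the flow $(\phi_t(p),e^{-t}y)$ and the neighborhood $N\times[-1,1]$. The inclusion $\iota(p)=(p,0)$ is a flow map, and $E(\iota)$ is invertible.

**Theorem 1.5.**

(i) *For each $u\in[E^\alpha,E^\beta]$, some global isolated map $\mathcal X^\alpha\to\widehat{\mathcal X}^\beta$ induces $E(\iota)u$.*

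(ii) *Global isolated maps satisfy $E(h_0)=E(h_1)$ if and only if $\iota h_0$ and $\iota h_1$ are isolated homotopic through global maps.*

(iii) *If $h$ is a smooth global isolated map of smooth data, then a smooth deformation through global maps joins $\iota h$ to a flow map.*

*Each statement is false without the stabilization.*

### 1.5. Universality

Let $\mathsf{Fl}$ be the category of triples $(M,\phi,S)$, with $S$ an isolated invariant set of a smooth flow. Its morphisms are the smooth proper equivariant maps with $S^\alpha=h^{-1}(S^\beta)$. Let $\mathsf{Ind}$ have the same objects and the morphism sets $[E^\alpha,E^\beta]$.

**Definition 1.6.** An *index theory* is a functor $\Theta$ from $\mathsf{Fl}$ to any category, together with an isomorphism $\Phi$ for each smooth isolated family of flows. Constant families give identities and reversed families give inverses. We require:

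(H) if a smooth deformation through global maps joins flow maps $h_0$ and $h_1$, then $\Theta(h_1)\Phi^\alpha=\Phi^\beta\Theta(h_0)$;

(S) $\Theta(\iota)$ is always an isomorphism.

Property (H) is the homotopy invariance in [11, Theorem 1.7], and $HI_*$ is an index theory. The last theorem describes all of them.

**Theorem 1.7.** *The functor $E:\mathsf{Fl}\to\mathsf{Ind}$ is an index theory. For every index theory $\Theta$ there is a unique functor $\overline\Theta$ on $\mathsf{Ind}$ that satisfies $\Theta=\overline\Theta\circ E$ and preserves the continuation isomorphisms.*

## 2. Isolation properties of maps

For a datum put $S_\pm=\{p\mid\mathcal O_\pm(p)\subset N\}$. Let $D_\pm\subset S_\pm$ consist of the points whose half-orbit $\mathcal O_\pm$ meets $\partial N$. By compactness, for every neighborhood $O$ of $S$ there is a $T_0$ such that
$$\phi_{[-T_0,T_0]}(p)\subset N\ \Longrightarrow\ p\in O. \tag{2.1}$$

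**Lemma 2.1.** *Let $O$ be an open neighborhood of $S$. If $\mathcal O_+(p)\subset O$, then $\mathcal O_+(p')\subset O$ for all $p'\in S_+$ near $p$. If $\mathcal O_-(q)\subset O$, then $\mathcal O_-(q')\subset O$ for all $q'\in S_-$ near $q$. If both hypotheses hold, every orbit segment in $N$ from a point near $p$ to a point near $q$ lies in $O$.*

*Proof.* Points at time distance at least $T_0$ from the endpoints lie in $O$ by (2.1). The others do so by continuity. ∎

Taking $O=\operatorname{Int}N$ shows that $D_\pm$ is compact. A globally defined map is isolated precisely when
$$h(D_-^\alpha)\cap S_+^\beta=\emptyset=h(S_-^\alpha)\cap D_+^\beta. \tag{2.2}$$
The next lemma is a local version of [11, Proposition 5.2].

**Lemma 2.2 (Openness).** *Let $h$ be isolated, and let $W$ be an open neighborhood of $S_h$ with compact closure in the domain. Then $g|_W$ is isolated for all $g$ uniformly close to $h$ on $\overline W$. If the flows belong to isolated families, this holds simultaneously over a neighborhood of the given parameter.*

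*Proof.* It suffices that $g(S_-^\alpha\cap\partial W)$ and $g(D_-^\alpha\cap\overline W)$ miss $S^\beta_+$, and that $g(S_-^\alpha\cap\overline W)$ misses $D_+^\beta$. This holds for $h$, and disjointness of compact sets is an open condition. In a family, $S_\pm$ and $D_\pm$ are the slices of compact subsets of $X\times[0,1]$. ∎

By Whitney approximation, isolated maps and homotopies of smooth data can therefore be smoothed, relative to smooth ends.

Two operations preserve the isolated homotopy class of $h:U\to X^\beta$.

*Restriction* to a smaller open neighborhood $U'$ of $S_h$ is realized by the homotopy with domain $(U\times[0,1))\cup(U'\times[0,1])$. So isolated maps that have the same connecting set, and agree near it, are isolated homotopic.

For $a,b\ge0$ the *delayed map* $h^{a,b}=\phi_b^\beta h\phi^\alpha_a$ is defined at $p$ if
$$\phi^\alpha_{[0,a]}(p)\subset\operatorname{Int}N^\alpha,\qquad \phi_a^\alpha(p)\in U,\qquad \phi^\beta_{[0,b]}(h\phi^\alpha_a(p))\subset\operatorname{Int}N^\beta.$$
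Its connecting set is $\phi^\alpha_{-a}(S_h)$. The maps $h^{\lambda a,\lambda b}$ form an isolated homotopy that starts at a restriction of $h$.

From now on we omit superscripts when they are clear.

## 3. Induced maps of Conley indices

A *block* is a compact neighborhood $B\subset N$ of $S$ on which the exit time
$$\tau(p)=\sup\{t\ge0\mid\phi_{[0,t]}(p)\subset B\}\in[0,\infty]$$
is continuous. Isolating blocks have this property, and every neighborhood of $S$ contains one [12, Chapter I]. Put $L=\tau^{-1}(0)$ and $V=B\setminus L$. The Conley index is the compact pointed space $I=B/L=V\cup\{*\}$. It carries the continuous semiflow
$$\bar\phi_t[p]=[\phi_{\min(t,\tau(p))}(p)].$$
The compact sets
$$J_t=\bar\phi_t(I)=\{*\}\cup\{p\in V\mid\phi_{[-t,0]}(p)\subset B\}$$
decrease to a set $J$.

Fix a block for each datum. For a pointed map $F:I^\alpha\to I^\beta$ put
$$S_F=\{p\in J\mid\tau(F(p))=\infty\},\qquad C_t(F)=\{p\in J_t\mid\tau(F(p))\ge t\}.$$
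The compact sets $C_t(F)$ decrease to $S_F\subset V^\alpha$, so they eventually lie in any neighborhood of $S_F$. The map $F^{s,t}=\bar\phi_tF\bar\phi_s$ is homotopic to $F$, and $S_{F^{s,t}}=\phi_{-s}(S_F)$.

Call $F$ *neat* if $\mathcal O_-(p)\subset\operatorname{Int}B^\alpha$ and $\mathcal O_+(F(p))\subset\operatorname{Int}B^\beta$ for all $p\in S_F$. By (2.1), $F^{t,t}$ is neat for large $t$.

**Definition 3.1.** The map $F$ *represents* the isolated map $h$, with delays $(a,b)$, if $S_F=\phi_{-a}(S_h)$ and $F=\phi_bh\phi_a$ on a neighborhood of $S_F$ in $V^\alpha$.

In that case $F^{s,t}$ represents $h$ with delays $(a+s,b+t)$.

**Proposition 3.2.** *Every isolated map $h$ has a representative, and all its representatives lie in one homotopy class $I(h)$. Isolated homotopic maps give the same class.*

*Proof.* By (2.1) choose $a,b$ such that $\phi_{(-\infty,-a]}(S_h)$ and $\phi_{[b,\infty)}(h(S_h))$ lie in the interiors of the blocks. Put $g=h^{a,b}$ and $C=\phi_{-a}(S_h)$. Let $W\subset V^\alpha$ be a compact neighborhood of $C$, in the domain of $g$, with $g(W)\subset V^\beta$. The compact sets
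$$\{p\in W\cap J_t\mid\tau(g(p))\ge t\}$$
decrease to $C$. Fix $t$ so large that this set lies in $\operatorname{Int}W$.

Define a map $J_t\to I^\beta$ as $\bar\phi_tg$ on $J_t\cap W$ and as $*$ on $J_t\setminus\operatorname{Int}W$. The definitions agree on the intersection of these closed sets, so the map is continuous. Its composite $F$ with $\bar\phi_t:I^\alpha\to J_t$ represents $h$ with delays $(a+t,b+t)$. We record that
$$F(p)=\phi_{b+t}h\phi_{a+t}(p)\quad\text{whenever }F(p)\neq*. \tag{3.1}$$

Let $F_0,F_1$ be two representatives. We may assume that they have the same delays. Then $S_{F_0}=S_{F_1}$, and $F_0=F_1$ on a neighborhood $W$ of this set. For large $t$ both sets $C_t(F_i)$ lie in $W$. So both maps $\bar\phi_tF_i$ send $J_t\setminus W$ to $*$, and $F_0^{t,t}=F_1^{t,t}$.

An isolated homotopy is an isolated map $X^\alpha\times[0,1]\to X^\beta$, with the trivial flow on $[0,1]$. A representative for the block $B^\alpha\times[0,1]$ is a pointed homotopy between representatives of its ends. ∎

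The identity of $I$ represents the identity of $X$.

## 4. Compositions and continuation

**Proposition 4.1.** *For large $T$ the map $k\#_Th$ is isolated, and $I(k\#_Th)=I(k)I(h)$.*

*Proof.* Consider the compact set
$$Z_T=\{p\in S_-^\alpha\cap\overline{U_h}\mid\phi_{[0,T]}(h(p))\subset N^\beta,\ \phi_Th(p)\in\overline{U_k},\ k\phi_Th(p)\in S_+^\gamma\}.$$
If $p_n\in Z_{T_n}$ and $T_n\to\infty$, then along a subsequence
$$p_n\to p\in S_h,\qquad q_n=\phi_{T_n}h(p_n)\to q\in S_k. \tag{4.1}$$
For large $n$ we then have $p_n\in U_h$ and $q_n\in U_k$. By Lemma 2.1 the orbit $\mathcal O_-(p_n)$, the segment from $h(p_n)$ to $q_n$, and the orbit $\mathcal O_+(k(q_n))$ lie in the interiors of the isolating neighborhoods. Hence, for all large $T$, the map $k\#_Th$ is isolated with connecting set $Z_T$.

Let $F$ and $G$ be neat representatives of $h$ and $k$, with delays $(a,b)$ and $(c,d)$. Put $\Psi=G\bar\phi_tF$ and $T=b+t+c$. Since $\Psi\simeq GF$, it suffices to show that for large $t$ the map $\Psi$ represents $k\#_Th$ with delays $(a,d)$.

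Let $p\in S_\Psi$ and $q=\bar\phi_tF(p)$. Then $p\in C_t(F)$ and $q\in C_t(G)$. For large $t$ these points are therefore so close to $S_F$ and $S_G$ that the following hold:

- $F=h^{a,b}$ near $p$, and $G=k^{c,d}$ near $q$;
- $\phi_a(p)\in U_h$ and $\phi_c(q)\in U_k$.

The orbit $\mathcal O_-(p)$, the segment from $F(p)$ to $q$, and $\mathcal O_+(G(q))$ lie in the blocks. It follows that $\phi_a(p)\in Z_T$, and that $\Psi=\phi_dk\phi_Th\phi_a$ near $p$.

For the inclusion $\phi_{-a}(Z_T)\subset S_\Psi$, take any sequence as in (4.1). The points $p_n'=\phi_{-a}(p_n)$ and $q_n'=\phi_{-c}(q_n)$ converge to points of $S_F$ and $S_G$. So eventually $F(p_n')=\phi_bh(p_n)$ and $G(q_n')=\phi_dk(q_n)$. By neatness and Lemma 2.1, the orbit $\mathcal O_-(p'_n)$, the segment from $F(p_n')$ to $q_n'$, and $\mathcal O_+(G(q_n'))$ eventually lie in the interiors of the blocks. Hence $p'_n\in S_\Psi$ for $t=T_n-b-c$. ∎

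**Proposition 4.2.** *If $h$ or $k$ is a flow map and $kh$ is isolated, then $I(kh)=I(k)I(h)$.*

*Proof.* If $h$ is a flow map, then $k\phi_Th=kh\phi_T$, $S_{kh}=h^{-1}(S_k)$ and $Z_T=\phi_{-T}(S_{kh})$. If $k$ is a flow map, then $k\phi_Th=\phi_Tkh$ and $Z_T=S_h=S_{kh}$. In both cases $k\#_Th$ and a delay of $kh$ have a common restriction. ∎

Apply this to the identity map and different blocks. We obtain a transitive system of homotopy equivalences between the spaces $B/L$, compatible with all classes $I(h)$. We use it to identify these spaces. Definition 3.1 involves only $S_h$ and the germ of $h$ along it. Choosing blocks inside both the old and the new neighborhoods, we see that a change of isolating neighborhoods does not affect $I(h)$.

The first part of the next proposition is Conley's continuation theorem [4, 13].

**Proposition 4.3 (Homotopy invariance).** *For an isolated family of flows, each inclusion $j_\lambda:X\to X\times[0,1]$ induces a homotopy equivalence of indices. Put $\Phi=I(j_1)^{-1}I(j_0)$. For an isolated homotopy over two such families, $I(h_1)\Phi^\alpha=\Phi^\beta I(h_0)$.*

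*Proof.* In $X\times[0,1]$ the compact sets $D_-$ and $S_+$ are disjoint, and so are $S_-$ and $D_+$. By (2.2) there is a $\delta>0$ such that the identity of $X$ is isolated from $\phi_\lambda$ to $\phi_\mu$ whenever $|\lambda-\mu|\le\delta$.

Let $\Lambda'\subset\Lambda$ be closed subintervals, with $\Lambda$ in the $\delta$-neighborhood of $\Lambda'$. The inclusion $j:X\times\Lambda'\to X\times\Lambda$ is a flow map. The nearest point retraction $r$ is isolated, and so is the linear homotopy from $jr$ to the identity. By Proposition 4.2, $I(r)$ is inverse to $I(j)$. Finitely many such steps prove the first claim.

An isolated homotopy $H$ satisfies $Hj_\lambda=j_\lambda h_\lambda$. Thus $I(H)I(j_\lambda)=I(j_\lambda)I(h_\lambda)$ for $\lambda=0,1$, which gives the second claim. ∎

The same argument over a square of parameters shows that $\Phi$ depends only on the homotopy class of the family relative to its ends. We have now proved Theorem 1.3(i) and (ii).

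## 5. Classification of isolated maps

**Lemma 5.1.** *If $F$ is neat, its restriction to a small open neighborhood of $S_F$ is an isolated map. The connecting set of this map is $S_F$, and $F$ represents it.*

*Proof.* The set $\operatorname{Int}B^\alpha\cap F^{-1}(V^\beta)$ is open in $X^\alpha$, and on it $F$ takes values in $X^\beta$. Suppose that $p$ is near $S_F$, that $p\in S_-^\alpha$, and that $F(p)\in S_+^\beta$. By Lemma 2.1 both half-orbits lie in the interiors of the blocks. So $p\in S_F$. ∎

*Proof of Theorem 1.4.* (i) Every homotopy class contains a neat map, so Lemma 5.1 gives surjectivity.

Suppose that $I(h_0)=I(h_1)$. Let $\mathbf F$ be a pointed homotopy between representatives $F_0$ and $F_1$. It is a pointed map on the index of $X^\alpha\times[0,1]$, and $\mathbf F^{t,t}$ is neat for large $t$. By Lemma 5.1 it restricts to an isolated homotopy, whose ends are restrictions of $F_0^{t,t}$ and $F_1^{t,t}$. By Definition 3.1, the end at $i$ has the same connecting set and germ as a delay of $h_i$. Hence $h_0$ and $h_1$ are isolated homotopic.

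(ii) Necessity is Proposition 4.3. For sufficiency, continue $I(h_0)$ to a class $c_\mu$ at each parameter $\mu$. By (i) choose isolated maps $g_\mu$ with $I(g_\mu)=c_\mu$, taking $g_0=h_0$ and $g_1=h_1$. By Lemma 2.2, a restriction of $g_\mu$ is isolated over an interval about $\mu$. By Proposition 4.3, its class at each $\lambda$ in that interval is $c_\lambda$.

Cover $[0,1]$ by finitely many of these intervals, including those about $0$ and $1$. Choose a parameter $\nu$ in each overlap of consecutive intervals. By (i), the two maps are isolated homotopic for the flows at $\nu$. By Lemma 2.2, a restriction of this homotopy is isolated for all parameters near $\nu$. It can therefore be traversed while $\lambda$ crosses a short interval about $\nu$. If this interval is short enough, the pieces have the same connecting sets and germs where they meet. After shrinking domains we concatenate them.

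(iii) By (i) and Proposition 4.1, the class of $k\#_Th$ for large $T$ depends only on the classes of $h$ and $k$. For the same reason the composition is associative and unital, and $I$ is fully faithful.

A smooth datum has a block that is a compact manifold with corners, with $L$ a face [15]. So its index is a finite pointed CW complex. Conversely, embed a finite pointed simplicial complex in $\mathbb R^n$. Take a compact smooth regular neighborhood $A$ and a small closed ball $A_0$ about the base point. Choose a compactly supported vector field that points into $A$ and into $A_0$ along their boundaries. Then $A\setminus\operatorname{Int}A_0$ is a block, and its index $A/A_0$ has the given homotopy type. The claim about smooth maps follows from Lemma 2.2. ∎

## 6. Functoriality in Morse-Conley-Floer homology

### 6.1. Local Morse homology

Let $\psi$ be a negative gradient flow that is Morse-Smale on $N$, with oriented unstable manifolds, and let $B$ be a block. For a critical point $x\in N$, of index $|x|$, let $W^u(x)$ and $W^s(x)$ consist of the points of $V$ whose backward, respectively forward, orbit stays in $B$ and tends to $x$. Put
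$$I_j=I\setminus\bigcup_{|y|>j}W^s(y),\qquad P_j=\{*\}\cup\bigcup_{|x|\le j}W^u(x).$$

We use the standard cellular description of the Morse complex, cf. [1, 14].

- Limits of orbit segments are broken orbits, along which the index decreases. So $I_j$ is open and forward invariant, $P_j$ is compact, and $P_j$ attracts the compact subsets of $I_j$ under $\bar\psi_t$.
- The space $I_{-1}$ is acyclic. The homology $H_*(I_j,I_{j-1})$ is concentrated in degree $j$, with a basis of small discs $\Delta_x\subset W^u(x)$, $|x|=j$.
- The coefficient of $\Delta_y$ in a relative cycle is its intersection number with $W^s(y)$. Thus the complex of the filtration is the local Morse complex, and its homology is $\widetilde H_*(I)$.

For a smooth isolated map $h$ between two such flows, let $W_h(x,y)$ be the set of $p\in S_h$ such that $\mathcal O_-(p)$ tends to $x$ and $\mathcal O_+(h(p))$ tends to $y$. As in [11], $h$ is *transverse* if at these points it maps the unstable manifold of $x$ transversely to the stable manifold of $y$. Then $W_h(x,y)$ is empty for $|x|<|y|$. For $|x|=|y|$ it is discrete, and compact because no breaking is possible. Its signed count is $n_h(x,y)$.

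**Proposition 6.1.** *If $h$ is transverse, then $x\mapsto\sum_{|y|=|x|}n_h(x,y)\,y$ is a chain map, and it induces $\widetilde H_*(I(h))$.*

*Proof.* Let $F$ represent $h$ with delays $(a,b)$. Transversality gives $F(P_j^\alpha)\subset I_j^\beta$. Put
$$I_j'=\{p\in I^\alpha_j\mid F\bar\psi_t(p)\in I_j^\beta\text{ for all }t\ge0\}.$$
This set is forward invariant. Every compact subset of $I_j^\alpha$ is eventually carried into it, since $F^{-1}(I^\beta_j)$ is a neighborhood of $P_j^\alpha$. Singular chains have compact support, so $I_j'\subset I_j^\alpha$ induces an isomorphism in homology.

The filtration $(I'_j)$ therefore also gives the Morse complex. As $F(I_j')\subset I_j^\beta$, the map $F$ induces a chain map that computes $\widetilde H_*(F)$.

For large $t$ the generator $x$ is represented by $\bar\psi_t|_{\Delta_x}$. The points at which $F\bar\psi_t|_{\Delta_x}$ meets $W^s(y)$ form the set $\psi_{-a-t}(W_h(x,y))$. Near them this map is $\psi_bh\psi_{a+t}$. The flows preserve the orientations of unstable manifolds and the coorientations of stable manifolds. So the intersection number is $n_h(x,y)$. ∎

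### 6.2. Arbitrary smooth flows

We use two results of Rot and Vandervorst. First, $HI_*(S,\phi)$ is the local Morse homology of a small Morse-Smale perturbation of the gradient flow of a Lyapunov function $f$, and different choices are identified by Morse continuation [10]. Here $f$ equals a constant $c$ on $S$, and $\xi f<0$ on $N\setminus S$, where $\xi$ generates $\phi$ and $N$ is small enough. Second, the counts for transverse global maps that are isolated homotopic over families of gradient flows are intertwined by Morse continuation [11, Proposition 6.1].

*Proof of Theorem 1.3(iii).* We first compare Morse continuation with $\Phi$. After a small perturbation, cut a family of gradient flows into short pieces with Morse-Smale ends. On a short piece, the identity is an isolated map from the initial flow to each later one. By [11, Proposition 6.1] and Proposition 4.3, both continuation maps are induced by a transverse perturbation of this map. They agree by Proposition 6.1 above.

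Now consider the vector fields $\xi_\lambda=(1-\lambda)\xi-\lambda\nabla f$, with $f$ constant outside a compact set. Along their orbits in $N$ the function $f$ is non-increasing, and it is strictly decreasing off $S$. So $f$ tends to $c$ along every half-orbit in $N$. A full orbit in $N$ must therefore lie in $S$, and the family is isolated. Continuation along it gives
$$HI_*(S,\phi)\cong\widetilde H_*(I).$$
Lyapunov functions and metrics form convex sets, so different choices are joined by two-parameter isolated families. The isomorphism is thus independent of choices. Define $h_*=\widetilde H_*(I(h))$.

For a flow map $h$, the homomorphism of [11, Theorem 7.1] is the count, after perturbation, for the gradient flows of $f^\beta$ and $f^\alpha=f^\beta h$. It remains to check that $h$ stays isolated over the families $\xi_\lambda$. We argue as in [11, Proposition 5.5]. At a point $p$ of the connecting set,
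$$c\ge f^\alpha(p)=f^\beta(h(p))\ge c.$$
So the functions are constant on both half-orbits, which therefore lie in $S^\alpha$ and $S^\beta$. Propositions 4.3 and 6.1 now identify the two homomorphisms. ∎

## 7. Global maps

The space $E$ embeds in $X\times I$ as the closed set $(X\times\{*\})\cup\{(p,p)\mid p\in V\}$. A map $E^\alpha\to E^\beta$ as in Section 1.4 is therefore a *pair* $(g,F)$. Here $g:X^\alpha\to X^\beta$ is continuous, $F:I^\alpha\to I^\beta$ is a pointed map, and $F(p)=g(p)$ whenever $F(p)\ne*$.

A *marked map* $(h,U)$ is a continuous map $h:X^\alpha\to X^\beta$ together with an open set $U$ such that $h|_U$ is isolated. Marked homotopies are defined in the same way. A global isolated map is marked by $U=X^\alpha$.

**Proposition 7.1.** *Theorem 1.3(i), (ii) and Theorem 1.4(i), (ii) hold for marked maps, with $E$ in place of $I$.*

*Proof.* Say that a pair $(g,F)$ represents $(h,U)$ if $F$ represents $h|_U$ with delays $(a,b)$ and $g=\phi_bh\phi_a$. Such a pair exists by (3.1). The operation $(g,F)\mapsto(\phi_tg\phi_s,F^{s,t})$ preserves pairs and their homotopy classes. Two representing pairs with equal delays have the same $g$. So the proof of Proposition 3.2 applies.

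Restriction, delay and $\#_T$ act on marked maps, with underlying maps $h$, $\phi_bh\phi_a$ and $k\phi_Th$. In Proposition 4.1, $\Psi$ is the second component of a composite of pairs, whose first component is $\phi_dk\phi_Th\phi_a$. The identities between maps in Propositions 4.2 and 4.3 hold on the whole spaces.

If $(g,F)$ is a pair with $F$ neat, the isolated map of Lemma 5.1 is a restriction of $g$, so it marks $g$. Applied to a homotopy of pairs, this gives a marked homotopy. Its ends are restrictions of delays of the represented marked maps. Hence the proof of Theorem 1.4(i), (ii) applies as well. ∎

If $X^\beta=\mathbb R^n$, Tietze's theorem extends any isolated map or homotopy, after restriction, to a marked one, also with prescribed ends. This gives $[E^\alpha,E^\beta]=[I^\alpha,I^\beta]$ in that case.

The projection $\pi:\widehat{\mathcal X}\to\mathcal X$ is isolated and $\pi\iota=\mathrm{id}$. The maps $(p,y)\mapsto(p,\lambda y)$ form an isolated homotopy from $\iota\pi$ to the identity. Hence $E(\iota)$ is invertible.

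**Lemma 7.2.** *Let $(h,\rho):\mathcal X^\alpha\to\widehat{\mathcal X}^\beta$ be a global isolated map, and put $U_\rho=\{|\rho|<1\}$. Then $(h,U_\rho)$ is a marked map with the same connecting set, and $E((h,\rho))=E(\iota)E(h,U_\rho)$.*

*Proof.* The connecting set of $(h,\rho)$ is $S^\alpha_-\cap h^{-1}(S^\beta_+)\cap\{|\rho|\le1\}$. It lies in $U_\rho$ by isolation. All the maps $(h,\lambda\rho)|_{U_\rho}$, $\lambda\in[0,1]$, have this connecting set, and they form a marked homotopy. ∎

*Proof of Theorem 1.5(i) and (ii).* By Proposition 7.1, $u$ is the class of a marked map $(h,U)$. Choose a function $\rho$ with
$$\rho=0\ \text{ on }S_{h|_U},\qquad\rho=2\ \text{ outside }U. \tag{7.1}$$
Then $(h,\rho)$ is a global isolated map with connecting set $S_{h|_U}$. Its class is $E(\iota)u$ by Lemma 7.2.

If $E(h_0)=E(h_1)$, a marked homotopy joins $(h_0,X^\alpha)$ to $(h_1,X^\alpha)$. Choose $\rho$ on $X^\alpha\times[0,1]$ as in (7.1), vanishing also on $X^\alpha\times\{0,1\}$. This gives a global isolated homotopy from $\iota h_0$ to $\iota h_1$. The converse holds because $E(\iota)$ is invertible. ∎

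The stabilization is needed in both statements. A map $\mathbb R^m\to\mathbb R^n$ is isolated from $\mathcal R^m$ to $\mathcal R^n$ exactly when it has no zero on the unit sphere. The classes under global isolated homotopy therefore form $[S^{m-1},S^{n-1}]$, whereas $[E^\alpha,E^\beta]=\pi_m(S^n)$. For $(m,n)=(3,2)$ these sets are $0$ and $\mathbb Z$, so (i) fails without stabilization. For $(m,n)=(4,3)$ they are $\mathbb Z$ and $\mathbb Z/2$, so (ii) fails.

## 8. Deformation to flow maps

From now on all data and maps are smooth. Each vector field below is a constant multiple of a complete field outside a compact set, and is therefore complete.

A *trap* in a manifold $M$ is a pair $(A,A_0)$ of compact smooth domains with $A_0\subset\operatorname{Int}A$. A flow is *adapted* if its generator points strictly into $A$ along $\partial A$ and strictly into $A_0$ along $\partial A_0$. This is a convex condition on the generator. For an adapted flow $N=A\setminus\operatorname{Int}A_0$ is a block with index $A/A_0$, and we speak of a *trap datum*. It satisfies
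$$S_-\subset\operatorname{Int}A,\qquad D_-\subset A_0,\qquad S_+\cap A_0=\emptyset,\qquad D_+\cap\operatorname{Int}A=\emptyset. \tag{8.1}$$

### 8.1. Reduction to traps

Isolated invariant sets are continued to gradient flows in [9], and are placed between two attractors in the proof of [10, Proposition 2.6]. We need a construction that also controls $S_-$ and $D_-$.

**Lemma 8.1.** *Let $(M,\phi,N)$ have generator $\xi$, and let $O_0\subset O$ be open sets with $D_-\subset O_0$ and $S_-\subset O$. There are*

- *a trap with $A\subset O$ and $A_0\subset O_0$,*
- *an adapted field $\xi_1$, and*
- *a compact set $N_*\subset N\cap N_1$ on which $\xi_1=\xi$, where $N_1=A\setminus\operatorname{Int}A_0$,*

*with the following property. For both $(\xi,N_*)$ and $(\xi_1,N_1)$, the neighborhood isolates $S$, the set $S_-$ is replaced by $S_-\setminus\operatorname{Int}A_0$, and $D_-$ is replaced by a subset of $A_0$.*

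*Proof. The domain $A_0$.* The set $C=S\cup\mathcal O_-(S_-\setminus O_0)$ is backward invariant and disjoint from $D_-$. It is compact by (2.1). Choose a smooth $\chi\ge0$ that vanishes near $C$ and is positive on $D_-$. Choose $T>0$ with $\chi\circ\phi_{-T}=0$ on $S_-$, and put
$$\theta=\int_0^Te^t\,\chi\circ\phi_{-t}\,dt.$$
Then $\theta$ vanishes near $C$ and is positive on $D_-$. On $S_-$ we have $\xi\theta=\theta+\chi\ge\theta$.

The compact set $S_-\cap\operatorname{supp}\theta$ lies in $O_0$. Multiplying by a cutoff, we make $\theta$ compactly supported in $O_0$ without changing it near $S_-$. Let $c>0$ be a regular value with $\theta>c$ on $D_-$. Put
$$A_0=\{\theta\ge c\},\qquad K=S_-\cap\{\theta\le c\}.$$
The set $K$ is compact and backward invariant. It lies in $\operatorname{Int}N$ because it misses $D_-$. Hence forward orbits from $K$ stay in $K$ until they reach $\partial A_0$.

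*The field $\xi_1$.* The compact set $\{\theta=c,\ \xi\theta\le0\}$ misses $S_-$. Let $\xi_1=\xi+b\nabla\theta$, where $b\ge0$ is large on this set and has compact support disjoint from $S_-$. Then $\xi_1$ points strictly into $A_0$, and $K\cup A_0$ is forward invariant under its flow $\phi^1$. Let $\Omega\subset N$ be a compact neighborhood of $K$ on which $\xi_1=\xi$.

For a compact neighborhood $W\subset O$ of $K\cup A_0$, let $Y(W)$ be the set of points whose backward $\phi^1$-orbit lies in $W\setminus\operatorname{Int}A_0$. Such an orbit avoids $A_0$ at negative times. So the compact sets $Y(W)$ decrease to $K$ as $W$ shrinks.

Fix $W$ with $Y(W)\subset\Omega$. The backward orbits in $Y(W)$ are then $\phi$-orbits in $N$, so $Y(W)=K$. Since $A_0$ is forward invariant, every point whose backward orbit lies in $W$ belongs to $K\cup A_0$.

*The domain $A$.* By the last statement, the compact sets $W_t=\{p\mid\phi^1_{[-t,0]}(p)\subset W\}$ eventually lie in any neighborhood of $K\cup A_0$. Fix $t_0$ with $W_{t_0}\subset\operatorname{Int}W$. Fix a compact neighborhood $W'$ of $K\cup A_0$ with $\phi^1_{[0,t_0]}(W')\subset W$. An orbit from $W'$ cannot leave $W$, since its exit point would lie in $W_{t_0}\cap\partial W$. So $\phi^1_t(W')\subset W_t$ for all $t\ge0$.

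Choose a smooth $\chi'\ge0$ that vanishes near $K\cup A_0$ and is positive on $\partial W'$. Choose $T'>0$ with $\chi'\circ\phi^1_{T'}=0$ on $W'$. The function
$$v=\int_0^{T'}e^t\,\chi'\circ\phi^1_t\,dt$$
vanishes on $K\cup A_0$, is positive on $\partial W'$, and satisfies $\xi_1v\le-v$ on $W'$. For a small regular value $\delta>0$ put $A=W'\cap\{v\le\delta\}$. Then $(A,A_0)$ is a trap and $\xi_1$ is adapted.

Put $N_*=N_1\cap\Omega$. For both neighborhoods, the points with backward orbit inside them form $K$, because $Y(W)=K$. The set $K\setminus A_0$ is backward invariant, contains $S$, and lies in $\operatorname{Int}N_*$. The remaining claims follow. ∎

A globally defined map between trap data is *filtered* if $h(A^\alpha)\subset\operatorname{Int}A^\beta$ and $h(A_0^\alpha)\subset\operatorname{Int}A_0^\beta$.

**Lemma 8.2.** *Let $h$ be a global isolated map.*

(a) *A deformation of $\mathcal X^\alpha$ alone turns it into a trap datum with*
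$$h(A^\alpha)\cap D_+^\beta=\emptyset=h(A_0^\alpha)\cap S_+^\beta. \tag{8.2}$$

(b) *If $\mathcal X^\alpha$ is a trap datum and (8.2) holds, a deformation of $\mathcal X^\beta$ alone makes $h$ filtered.*

*Proof.* (a) Apply Lemma 8.1 with $O=M^\alpha\setminus h^{-1}(D_+^\beta)$ and $O_0=M^\alpha\setminus h^{-1}(S_+^\beta)$. Replace $N$ by $N_*$, deform $\xi$ linearly to $\xi_1$, and replace $N_*$ by $N_1$. Condition (2.2) holds throughout, and $S^\alpha$ and $S_h$ do not change.

(b) Perform the same three steps for the reversed flow on $M^\beta$, with $O=M^\beta\setminus h(A_0^\alpha)$ and $O_0=M^\beta\setminus h(A^\alpha)$. We obtain compact domains $R_0\subset\operatorname{Int}R$, out of which the field points. They satisfy $h(A^\alpha)\cap R_0=\emptyset=h(A^\alpha_0)\cap R$.

Take a proper smooth function $w\ge0$ and an interval $[c,c']$ of regular values with $w<c$ on $R\cup h(A^\alpha)$. Deform the field away from $R$ until it equals $-\nabla w$ on $w^{-1}[c,c']$. Then add $w^{-1}[c,c']$ to the isolating neighborhood. Neither step changes $S^\beta$, $S^\beta_+$ or $D^\beta_+$. The result is the trap datum with
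$$A^\beta=\{w\le c'\}\setminus\operatorname{Int}R_0,\qquad A_0^\beta=\{w\le c\}\setminus\operatorname{Int}R,$$
and $h$ is filtered. ∎

### 8.2. Level preserving maps

A *height* for a trap is a proper smooth function $f\ge0$, with regular values $1$ and $2$, such that $A_0=\{f\le1\}$ and $A=\{f\le2\}$. By (2.2) and (8.1),
$$f^\beta\circ h\le f^\alpha\ \Longrightarrow\ h\text{ is isolated for all adapted flows.} \tag{8.3}$$
We call $h$ *level preserving* if $f^\beta\circ h=f^\alpha$.

Given a height and a small $\epsilon>0$, choose collars $f^{-1}[i-\epsilon,i+\epsilon]\cong f^{-1}(i)\times[-\epsilon,\epsilon]$, $i=1,2$, on which $f(x,s)=i+s$. Fix a smooth function $\omega$ supported in $(-\epsilon/2,\epsilon/2)$ with $\omega(0)=1$. The *collar flow* is generated by $-\omega(s)\partial_s$ on the collars and is stationary elsewhere. It is adapted.

**Lemma 8.3.** *A level preserving map $H$ is homotopic, through level preserving maps, to a flow map for any collar flows with the same $\epsilon$ and $\omega$.*

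*Proof.* On the collars $H(x,s)=(H^s(x),s)$. Let $\mu:[-\epsilon,\epsilon]\to[-\epsilon,\epsilon]$ be smooth, zero on $[-\epsilon/2,\epsilon/2]$, and the identity near $\pm\epsilon$. Deform $H$ on the collars by
$$(x,s)\mapsto\bigl(H^{(1-\lambda)s+\lambda\mu(s)}(x),s\bigr).$$
The final map relates the two collar fields, so it is equivariant. It is level preserving, so it is proper and the preimage of $N^\beta$ is $N^\alpha$. ∎

*Proof of Theorem 1.5(iii).* A deformation of $h$ stabilizes to a deformation of $\iota h$. By Lemma 8.2 we may therefore assume that $h$ is filtered.

Choose a height $f^\beta$. There is a height $f^\alpha$ with $f^\alpha>f^\beta\circ h$. Indeed, apart from properness the requirements are convex, and they can be met locally because $h$ is filtered. Glue local solutions by a partition of unity, and add a proper non-negative function that vanishes near $A^\alpha$.

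Deform $\xi^\beta$ linearly to a cutoff of $-\nabla f^\beta$, so that $\xi^\beta f^\beta\le0$ everywhere. By (8.3) the map stays isolated. The stabilized flow is now adapted to the trap with height
$$\widehat f^\beta(q,y)=f^\beta(q)+y^2.$$
Replace $N^\beta\times[-1,1]$ by $(\widehat f^\beta)^{-1}[1,2]$. Both sets meet $M^\beta\times\{0\}$ in $N^\beta\times\{0\}$. So the invariant set and the connecting set of $\iota h$ are unchanged.

By (8.3) the maps
$$H_\lambda=\Bigl(h,\ \lambda\sqrt{f^\alpha-f^\beta\circ h}\Bigr) \tag{8.4}$$
form a smooth isolated homotopy from $\iota h$ to a level preserving map $H_1$. Apply Lemma 8.3 to $H_1$, and deform both fields linearly to the collar fields. Isolation is preserved by (8.3). ∎

The extra direction is needed for the identity $\mathcal X^\alpha\to\mathcal X^\beta$ of Example 1.2(b). Along any deformation we have $N^\alpha=S^n$ and $N^\beta\neq S^n$. A flow map at the end would thus have degree zero, while the identity has degree one. This completes the proof of Theorem 1.5.

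## 9. Universality

*Proof of Theorem 1.7.* Section 7 shows that $E$ is an index theory. Let $\Theta$ be any index theory.

*Step 1: global maps.* For a global isolated map $h$, deform $\iota h$ to a flow map $\widetilde h$ by Theorem 1.5(iii). Let $\Phi^\alpha$ and $\Phi'$ be the continuation isomorphisms of source and target, and put
$$\Theta(h)=\Theta(\iota)^{-1}(\Phi')^{-1}\Theta(\widetilde h)\Phi^\alpha.$$
By (H) this does not depend on the deformation, and for a flow map it is the given value.

Deformations can be stabilized, and by (H) the isomorphism $\Theta(\iota)$ commutes with continuation. Hence (H) now holds for all global isolated maps. Applied to the deformation from $\iota h$ to $\widetilde h$, it gives $\Theta(\iota h)=\Theta(\iota)\Theta(h)$.

*Step 2: all morphisms.* Write $u\in[E^\alpha,E^\beta]$ as $E(h,U)$, choose a smooth $\rho$ as in (7.1), and put
$$\overline\Theta(u)=\Theta(\iota)^{-1}\Theta((h,\rho)).$$
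The admissible functions $\rho$ form a convex set, and they can be chosen along any marked homotopy. By Proposition 7.1 and Step 1, $\overline\Theta(u)$ is well defined.

It is also independent of the isolating neighborhoods. Indeed, for two choices take blocks contained in both. Lemma 5.1 then gives one marked map that serves for both, with the same connecting set.

For global $h$ we may take $\rho=0$, so $\overline\Theta(E(h))=\Theta(h)$. Moreover
$$\overline\Theta(E(\iota)u)=\Theta(\iota)\overline\Theta(u),\qquad
\overline\Theta\bigl(\Phi^\beta u(\Phi^\alpha)^{-1}\bigr)=\Phi^\beta\,\overline\Theta(u)\,(\Phi^\alpha)^{-1}. \tag{9.1}$$
The first identity follows from Lemma 7.2. For the second, the marked version of Theorem 1.4(ii) joins the two classes by a marked homotopy over the given families. Choose $\rho$ along it and use Step 1.

Taking $u=\mathrm{id}$ and a constant source family shows that $\overline\Theta$ preserves continuation isomorphisms. Both defining formulas are forced, which proves uniqueness. It remains to show that $\overline\Theta$ preserves compositions.

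*Step 3: level preserving and filtered maps.* Let $H$ and $K$ be composable level preserving maps. Apply Lemma 8.3 to both, with the same collar flow on the middle manifold. The composite of the two homotopies is level preserving. So $H$, $K$ and $KH$ deform simultaneously to flow maps, and Step 1 gives $\Theta(KH)=\Theta(K)\Theta(H)$.

Now let $h$ and $k$ be composable filtered maps. Choose heights with $f^\beta>f^\gamma k$ and $f^\alpha>f^\beta h$. By (8.3) we may assume that the heights are non-increasing along the flows. Give each stabilization the height $\widehat f$, so that $\iota$ is level preserving.

Let $H=(h,\rho_h)$ and $K=(k,\rho_k)$ be the level preserving maps of (8.4). Then $\Theta(H)=\Theta(\iota)\Theta(h)$ and $\Theta(K)=\Theta(\iota)\Theta(k)$. The map $K'=K\times\mathrm{id}_{\mathbb R}$ is level preserving, and $K'\iota=\iota K$. Scaling the last two coordinates joins $K'H=(kh,\rho_k\circ h,\rho_h)$ to $\iota\iota kh$, by a homotopy that is isolated by (8.3). Therefore
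$$\begin{aligned}
\Theta(\iota)\Theta(\iota)\Theta(kh)&=\Theta(K')\Theta(H)=\Theta(K')\Theta(\iota)\Theta(h)\\
&=\Theta(\iota)\Theta(K)\Theta(h)=\Theta(\iota)\Theta(\iota)\Theta(k)\Theta(h).
\end{aligned}$$
So $\Theta(kh)=\Theta(k)\Theta(h)$.

A filtered map, paired with the map it induces on the quotients $A/A_0$, represents itself with zero delays. Hence also $E(kh)=E(k)E(h)$.

*Step 4: arbitrary compositions.* We first prove $\overline\Theta(vu)=\overline\Theta(v)\overline\Theta(u)$ for $u=E(h)$ with $h$ global, and any $v\in[E^\beta,E^\gamma]$. By Lemma 8.2 and (9.1) we may assume that $h$ is filtered.

Represent $v$ by a pair $(g,F)$, with $F$ defined on $A^\beta/A_0^\beta$. The set $C=\{\tau\circ F=\infty\}$ is a compact subset of $A^\beta\setminus A_0^\beta$. After replacing the pair by $(\phi_tg,F^{0,t})$, the forward orbits of $F(C)$ lie in $\operatorname{Int}B^\gamma$. By Lemma 2.1, $C$ is then open and closed in $A^\beta\cap g^{-1}(S_+^\gamma)$.

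Choose a function $\rho$ equal to $0$ on $C$ and to $2$ on the rest of this compact set. The map $k=(g,\rho):\mathcal X^\beta\to\widehat{\mathcal X}^\gamma$ satisfies (8.2), and its connecting set is $S_F$. By Lemma 7.2, $E(k)=E(\iota)v$. A close smooth approximation retains (8.2) and this class.

By Lemma 8.2(b), a deformation of the target alone makes $k$ filtered. Step 3 and (9.1) now give
$$\Theta(\iota)\overline\Theta(vu)=\Theta(\iota)\overline\Theta(v)\overline\Theta(u),$$
which proves the claim for global $h$.

Finally let $u$ be arbitrary, and put $v'=vE(\iota)^{-1}$. Both $E(\iota)u$ and $E(\iota)$ are classes of global maps. The case just treated and (9.1) give
$$\overline\Theta(vu)=\overline\Theta(v')\,\overline\Theta(E(\iota)u)=\overline\Theta(v')\,\Theta(\iota)\,\overline\Theta(u)=\overline\Theta(v)\,\overline\Theta(u).\qquad∎$$
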